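\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Short Proof of Sharp Semiclassical Estimates\\ for the Counting Function at a Critical Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract:} Zielinski estimated the remainder in the semiclassical Weyl formula for elliptic operators in $L^2(\R^d)$ by the volume of energy shells of width $h$ lying near the level $E$, which may be critical. We give a short self-contained proof of this estimate. On each coherent state we compare the operator with the quantization of the affine function tangent to its symbol, and one bound for the error covers critical and non-critical points alike. The proof works in every dimension, for coefficients of class $C^{1,1}$, and with no condition on the Hessian matrix of the symbol.

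\smallskip\noindent{\bf Mathematics Subject Classification (2020):} 35P20, 81Q20

\smallskip\noindent{\bf Keywords:} Weyl formula, critical energy, coherent states, non-smooth coefficients\par}

\section{Introduction}

Let $A_h$, $h\in\,]0;h_0]$, be a semiclassical elliptic operator, self-adjoint in $L^2(\R^d)$, with principal symbol $a_0$. Fix a real number
\[
E<\liminf_{|x|+|\xi|\to\infty}a_0(x,\xi). \tag{1.1}
\]
We write $\mathcal N(A_h,E)$ for the number of eigenvalues of $A_h$ below $E$, multiplicities included. Everything we prove holds whether or not $E$ itself is counted. The Weyl formula compares this number with $(2\pi h)^{-d}c_E$, where
\[
c_E=\vol\{v\in\R^{2d}:\ a_0(v)<E\}.
\]
When the coefficients are smooth and $E$ is a regular value of $a_0$, the difference is $O(h^{1-d})$. This was proved by B.~Helffer and D.~Robert \cite{HR}, following the method of L.~H\"ormander \cite{H1}. At a critical level the following approaches are available.

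\smallskip
-- Degenerate oscillatory integrals. They give precise asymptotics when the structure of the critical set is prescribed, cf.\ R.~Brummelhuis, T.~Paul, A.~Uribe \cite{BPU} and B.~Camus \cite{Ca}.

\smallskip
-- The multiscale analysis of V.~Ivrii, which reduces the problem to a non-critical one by local rescalings. For non-smooth coefficients see \cite{BI,Iv} and S.~Mikkelsen \cite{M1,M2}. It applies to Schr\"odinger operators, while operators of higher order require assumptions on the Hessian of $a_0$ (cf.\ the survey in \cite{M1}).

\smallskip
-- Approximate spectral projectors \cite{TS,H2,Lev}. They need no assumption on the critical set, and bound the remainder by $Ch^{-d}\vol\{|a_0-E|\le h^{\delta}\}$ for any $\delta<2/3$.

\smallskip
-- The method of L.~Zielinski \cite{Z1,Z2}, based on integrations by parts. It reaches shells of width $h$ and gives, for every $\e>0$,
\[
\bigl|\mathcal N(A_h,E)-(2\pi h)^{-d}c_E\bigr|\le C_\e\,h^{-d}\,\mathcal R^\e(h), \tag{1.2}
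\]
\[
\mathcal R^\e(h)=h+\sup_{|E'-E|\le h^{1-\e}}\vol\{v\in\R^{2d}:\ |a_0(v)-E'|\le h\}.
\]

The main result proved in \cite{Z1} (Theorem 1.2 there) is (1.2) for $d\ge2$ and coefficients of class $C_b^{2+r_0}$, $r_0>0$, provided that the Hessian of $a_0$ has rank at least $2$ at the critical points of energy $E$. Theorem 1.1 of \cite{Z1} drops the rank condition when $d\ge3$, and its proof is deferred to \cite{Z2}. The argument of \cite{Z1} smooths the coefficients, splits the phase space according to the size of $\nabla a_0$, and approximates the evolution to arbitrary order in specially designed classes of symbols. Short and long times are then treated separately, with the help of earlier papers.

Our purpose is to prove both theorems without these steps. We use no pseudodifferential calculus and no Tauberian theorem, and the evolution is approximated only by translations of a Gaussian.

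\bigskip
Let $C_b^{1,1}$ denote the class of bounded $C^1$ functions whose gradient is bounded and Lipschitz. It contains $C_b^{2+r_0}$. Let $m\in\N$ and, for $|\nu|,|\bar\nu|\le m$, let $a_{\nu,\bar\nu}=a_{\bar\nu,\nu}\in C_b^{1,1}(\R^d)$ be real functions such that
\[
\sum_{|\nu|=|\bar\nu|=m}a_{\nu,\bar\nu}(x)\,\xi^{\nu+\bar\nu}\ge c_0|\xi|^{2m}\qquad(x,\xi\in\R^d) \tag{1.3}
\]
with $c_0>0$. With $D=-i\partial$ and $(\cdot,\cdot)$ the scalar product of $L^2(\R^d)$, put
\[
\mathcal A_h[u]=\sum_{|\nu|,|\bar\nu|\le m}\bigl(a_{\nu,\bar\nu}(hD)^\nu u,\,(hD)^{\bar\nu}u\bigr),\qquad
a_0(x,\xi)=\sum_{|\nu|,|\bar\nu|\le m}a_{\nu,\bar\nu}(x)\,\xi^{\nu+\bar\nu}.
\]
By G\aa rding's inequality, $\mathcal A_h$ is closed and bounded from below on $H^m(\R^d)$. We denote by $A_h$ the associated self-adjoint operator.

\begin{thm}
Let $d\ge1$, let $A_h$ be as above and let $E$ satisfy $(1.1)$. There is $h_0>0$ with the following properties.

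{\rm (a)} For $h\in\,]0;h_0]$, the part of the spectrum of $A_h$ in $]-\infty;E]$ is discrete.

{\rm (b)} For each $\e>0$ the estimate $(1.2)$ holds on $]0;h_0]$, with $C_\e$ independent of $h$.
\end{thm}

This statement contains Theorems 1.1 and 1.2 of \cite{Z1}.

\smallskip
{\it Remark.} Our main step, Proposition 2.2, is a Weyl formula at a single point of the phase space. Its closest predecessor is the central limit theorem of S.~Zelditch and P.~Zhou \cite{ZZ} for Toeplitz operators on compact K\"ahler manifolds. They also compare with a linear model, but for a smooth symbol at a regular value, using the Boutet de Monvel--Sj\"ostrand parametrix. We need a remainder that stays uniform at critical points and decays away from the energy surface, so that it can be integrated.

The tools are borrowed as well. The anti-Wick quantization is due to F.~Berezin \cite{Be}, and the composition estimate (2.5) belongs to the calculus in N.~Lerner \cite[Sect.~2.4]{Ler}. The norms of Section 3 are weighted modulation norms \cite{Gr}. Lemma 3.2 is a version of the wave packet bounds of H.~Koch and D.~Tataru \cite{KT,Ta}, and we derive it from the frozen Gaussians of E.~Heller \cite{He}. Passing from Fourier transforms to distribution functions by band-limited majorants goes back to Esseen, Beurling and Selberg \cite{Es,Va}. All that we need from these sources is proved below.

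\smallskip
{\it Plan of the proof.} In Section 2 we replace $A_h$ by bounded anti-Wick operators and state the pointwise formula. Section 3 shows that coherent states remain localized under the evolution. In Section 4 this is used to compare the operator with its linearization at a point. The pointwise formula is deduced in Section 5 and integrated in Section 6. The Appendix justifies the replacement made in Section 2.

\section{Reduced problem}

{\bf 2.1 Anti-Wick operators}

\smallskip
We write $\la w\ra=1+|w|$, so that $\la v+w\ra\le\la v\ra\la w\ra$, and we denote by $\Lip b$ the Lipschitz constant of $b$. For $z=(x,\xi)\in\R^{2d}$ let
\[
\phi_z(y)=\pi^{-d/4}e^{i\xi\cdot(y-x)-|y-x|^2/2},\qquad Vu(z)=(u,\phi_z),\qquad d\mu(z)=(2\pi)^{-d}dz .
\]
By Plancherel's formula, $V$ is an isometry of $L^2(\R^d)$ into $L^2(d\mu)$. This fact and a Gaussian integral give
\[
u=\int(u,\phi_w)\,\phi_w\,d\mu(w),\qquad |(\phi_z,\phi_w)|=e^{-|z-w|^2/4}. \tag{2.1}
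\]
The anti-Wick operator with symbol $b$ is
\[
T_bu=V^*bVu=\int b(w)\,(u,\phi_w)\,\phi_w\,d\mu(w). \tag{2.2}
\]
It is bounded if $b$ is bounded, and it is defined on Schwartz functions if $b$ has polynomial growth. We have $T_1=I$. If $b\ge0$, then $T_b\ge0$ and $\tr T_b=\int b\,d\mu$. With $G(x)=\pi^{-d/2}e^{-|x|^2}$, Plancherel's formula also gives
\[
T_b=(b*G)(y)\ \text{ if } b=b(x),\qquad T_b=(b*G)(D)\ \text{ if } b=b(\xi). \tag{2.3}
\]
In particular $T_\ell=\ell(y,D)$ when $\ell$ is affine.

The orthogonal projection $\Pi=VV^*$ has the kernel $(\phi_w,\phi_z)$. If $b$ is bounded and Lipschitz, the kernel of $[b,\Pi]$ is therefore bounded by $(\Lip b)\,|z-w|\,e^{-|z-w|^2/4}$. Since $bV-VT_b=(I-\Pi)bV=[b,\Pi]V$, Schur's test yields
\[
\|bV-VT_b\|=\|(I-\Pi)bV\|\le C\Lip b . \tag{2.4}
\]
For two such symbols $T_{b_1b_2}-T_{b_1}T_{b_2}=V^*b_1(I-\Pi)^2b_2V$, hence
\[
\|T_{b_1b_2}-T_{b_1}T_{b_2}\|\le C\,(\Lip b_1)(\Lip b_2). \tag{2.5}
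\]

\bigskip
\noindent{\bf 2.2 Description of bounded operators}

\smallskip
The counting function depends only on the sign of the form $\mathcal A_h-E$, so we may divide the symbol by a positive weight. Set
\[
p(x,\xi)=(a_0(x,\xi)-E)(1+|\xi|^2)^{-m}.
\]
Then $p\in C_b^{1,1}(\R^{2d})$. By (1.1) and (1.3) there are $c,\rho>0$ such that
\[
p(v)\ge2c\quad\text{for }|v|\ge\rho. \tag{2.6}
\]
The next lemma is proved in Section 7.

\begin{lem}
There is $C_0\ge1$ such that for every $h\in\,]0;1]$ the symbols
\[
q_\pm(z)=h^{-1}p(\sqrt h\,z)\pm C_0
\]
satisfy
\[
(T_{q_-}u,u)\le h^{-1}\bigl(\mathcal A_h[S_hu]-E\|S_hu\|^2\bigr)\le(T_{q_+}u,u)\qquad(u\in L^2(\R^d)), \tag{2.7}
\]
where $S_h$ is a linear bijection of $L^2(\R^d)$ onto $H^m(\R^d)$ with $\|S_hu\|\le\|u\|$.
\end{lem}

The point of the scaling is that $\Lip\nabla q_\pm=\Lip\nabla p$ does not depend on $h$.

\bigskip
\noindent{\bf 2.3 A pointwise formula}

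\smallskip
From now on $\chi$ is the characteristic function of $]-\infty;0[$ or of $]-\infty;0]$, according to the convention chosen for $\mathcal N$. We put $W(w)=\pi^{-d}e^{-|w|^2}$ for $w\in\R^{2d}$.

\begin{prop}
Let $M>0$ and let $q\in C_b^{1,1}(\R^{2d})$ be real, with $\Lip\nabla q\le M$. For $N\in\N$ set
\[
\Omega_N(z)=\int\la w-z\ra^{-2d-1}\la q(w)\ra^{-N}dw .
\]
Then for all $z\in\R^{2d}$
\[
\Bigl|(\chi(T_q)\phi_z,\phi_z)-\int W(w-z)\,\chi(q(w))\,dw\Bigr|\le C\,\Omega_N(z), \tag{2.8}
\]
where $C$ depends only on $d$, $M$ and $N$.
\end{prop}

In Sections 3--5, $q$ is as in Proposition 2.2, $P=T_q$, and $t_0=M^{-1}\log(3/2)$. The constants $C$ there may depend on $d$, $M$ and the integer exponents involved. They never depend on $z$, $\sup|q|$ or $\sup|\nabla q|$.

\section{Localization of the evolution}

{\bf 3.1 Weighted norms}

\smallskip
We measure the concentration of $u\in L^2(\R^d)$ near a point $z\in\R^{2d}$ by
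\[
\|u\|_{z,n}=\int\la w-z\ra^n\,|(u,\phi_w)|\,d\mu(w)\qquad(n\in\N).
\]

\begin{lem}
{\rm (a)} $\|u\|_{z,n}\le\la z-z'\ra^n\|u\|_{z',n}$ and $\|\phi_w\|_{z,n}\le C\la w-z\ra^n$.

{\rm (b)} If $|b(w)|\le\beta\la w-z\ra^k$ for all $w$, then $\|T_bu\|_{z,n}\le C\beta\,\|u\|_{z,n+k}$.

{\rm (c)} $|(u,v)|\le C\la z-z'\ra^{-n}\,\|u\|_{z,n}\,\|v\|_{z',n}$.
\end{lem}

\noindent{\bf Proof.} The first inequality in (a) is clear, and the second follows from it because $\|\phi_w\|_{w,n}=C$ by (2.1). For (b), take the norm under the integral sign in (2.2) and use (a). For (c), expand $u$ and $v$ by (2.1) and use
\[
|(\phi_w,\phi_{w'})|\le C\la w-w'\ra^{-n}\le C\la z-z'\ra^{-n}\la w-z\ra^n\la w'-z'\ra^n. \tag*{$\triangle$}
\]

\bigskip
\noindent{\bf 3.2 Propagation of coherent states}

\smallskip
Let $\vartheta_t$ be the flow of the Hamiltonian field $H=(\partial_\xi q,-\partial_xq)$. Since $\Lip H\le M$, Gronwall's lemma gives
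\[
|\vartheta_t(w)-\vartheta_t(z)|\le e^{M|t|}|w-z|,\qquad |H(\vartheta_t(z))-H(z)|\le(e^{M|t|}-1)|H(z)| .
\]
Consequently, for $|t|\le t_0$,
\[
\la\vartheta_t(w)-\vartheta_t(z)\ra\le\tfrac32\la w-z\ra,\qquad|\vartheta_t(z)-z-tH(z)|\le\tfrac12|tH(z)| . \tag{3.1}
\]
The affine function tangent to $q$ at $z$ is $\ell_z(w)=q(z)+\nabla q(z)\cdot(w-z)$, and
\[
|q(w)-\ell_z(w)|\le\tfrac12M|w-z|^2. \tag{3.2}
\]
The operator $T_{\ell_z}=\ell_z(y,D)$ is essentially self-adjoint on the Schwartz space. We call its closure $L_z$.

Along a $C^1$ curve $w(t)=(x(t),\xi(t))$, direct differentiation gives
\[
i\tfrac{d}{dt}\phi_{w(t)}=\bigl(\dot x\cdot D-\dot\xi\cdot(y-x)\bigr)\phi_{w(t)} .
\]
When $\dot w(t)=H(v)$, the operator on the right differs from $L_v$ by a real number, which can be absorbed in a phase factor. For the straight line $w+tH(z)$ this shows that
\[
e^{-itL_z}\phi_w=e^{i\theta}\phi_{w+tH(z)}\quad\text{with }\theta=\theta(t,z,w)\text{ real}. \tag{3.3}
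\]
For the trajectory $z_t=\vartheta_t(z)$ it gives a real $C^1$ function $\theta(t)$, with $\theta(0)=0$, such that
\[
\psi_t=e^{i\theta(t)}\phi_{z_t}\quad\text{solves}\quad i\tfrac{d}{dt}\psi_t=L_{z_t}\psi_t . \tag{3.4}
\]

\begin{lem}
For $|t|\le t_0$ and $n\in\N$,
\[
\|e^{-itL_z}u\|_{z+tH(z),n}=\|u\|_{z,n},\qquad\|e^{-itP}u\|_{\vartheta_t(z),n}\le C\|u\|_{z,n}.
\]
\end{lem}

\noindent{\bf Proof.} The equality holds because $|(e^{-itL_z}u,\phi_w)|=|(u,\phi_{w-tH(z)})|$ by (3.3). For $0\le\tau\le t_0$ define
\[
K(\tau)=\sup\bigl\{\|e^{-itP}\phi_z\|_{\vartheta_t(z),n}:\ z\in\R^{2d},\ |t|\le\tau\bigr\}.
\]
This number is finite. Indeed, Lemma 3.1(b) with $k=0$ and the exponential series bound $\|e^{-itP}\phi_z\|_{z,n}$ by $Ce^{Ct_0\sup|q|}$, while $|\vartheta_t(z)-z|\le t_0\sup|H|$. Expanding $u$ by (2.1) and using Lemma 3.1(a) and (3.1), we get
\[
\|e^{-itP}u\|_{\vartheta_t(z),n}\le K(|t|)\int\la\vartheta_t(w)-\vartheta_t(z)\ra^n|(u,\phi_w)|\,d\mu(w)\le CK(|t|)\,\|u\|_{z,n}. \tag{3.5}
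\]
It remains to show that $K(t_0)\le C$. By (3.4), Duhamel's formula reads
\[
e^{-itP}\phi_z=\psi_t-i\int_0^te^{-i(t-s)P}(P-L_{z_s})\psi_s\,ds .
\]
Here $\|\psi_t\|_{z_t,n}\le C$, and $\|(P-L_{z_s})\psi_s\|_{z_s,n}\le C$ by (3.2) and Lemma 3.1(b). Since $\vartheta_{t-s}(z_s)=z_t$, (3.5) applied under the integral gives
\[
K(\tau)\le C+C\int_0^\tau K(s)\,ds .
\]
Gronwall's lemma completes the proof. $\triangle$

\section{Quality of the linear approximation}

In this section and the next we fix $z\in\R^{2d}$ and write
\[
\phi=\phi_z,\qquad H=H(z),\qquad r=1+|\nabla q(z)|=1+|H| .
\]

\begin{prop}
Let $f:\R\to\R$ satisfy $f'(\lambda)=\int g(t)e^{-it\lambda}dt$ with $g\in C_0^\infty(]-t_0;t_0[)$. Then for every $k\in\N$
\[
\bigl|(f(P)\phi,\phi)-(f(L_z)\phi,\phi)\bigr|\le C\,r^{-1}\la q(z)/r\ra^{-k}, \tag{4.1}
\]
where $C$ may also depend on $g$.
\end{prop}

\noindent{\bf Proof.} Put $P_0=P-q(z)$, $L_0=L_z-q(z)$ and $Q=P_0-L_0=T_{q-\ell_z}$. Duhamel's formula gives
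\[
(e^{-itP}\phi,\phi)-(e^{-itL_z}\phi,\phi)=-it\,e^{-itq(z)}F(t),
\]
where
\[
F(t)=\int_0^1\bigl(Qe^{-istL_0}\phi,\ e^{i(1-s)tP_0}\phi\bigr)\,ds .
\]
We have $f(\lambda)=f(0)+\int g(t)\,(1-e^{-it\lambda})(it)^{-1}dt$, and the integrand is at most $|g(t)\lambda|$ in modulus. Since $\phi$ is in the domains of $P$ and $L_z$, the spectral theorem and Fubini's theorem yield
\[
(f(P)\phi,\phi)-(f(L_z)\phi,\phi)=\int g(t)F(t)\,e^{-itq(z)}\,dt . \tag{4.2}
\]
We claim that for every $k\in\N$
\[
|F^{(k)}(t)|\le C\,r^k\la tH\ra^{-2}\qquad(|t|\le t_0). \tag{4.3}
\]
The operator $P_0$ is bounded and $t\mapsto e^{-itL_0}\phi$ is smooth with values in the Schwartz space, so we may differentiate under the integral sign. By Leibniz's rule it suffices to estimate $(Qu,v)$, where
\[
u=e^{-istL_0}L_0^j\phi,\qquad v=e^{i(1-s)tP_0}P_0^{k-j}\phi,\qquad0\le j\le k,\quad0\le s\le1 .
\]
The symbols of $L_0$ and $P_0$ are bounded by $Cr\la w-z\ra^2$. Thus Lemma 3.1(b) gives $\|L_0^j\phi\|_{z,6}\le Cr^j$ and $\|P_0^{k-j}\phi\|_{z,4}\le Cr^{k-j}$. By Lemma 3.2,
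\[
\|u\|_{z',6}\le Cr^j,\quad\|v\|_{z'',4}\le Cr^{k-j},\quad\text{with}\quad z'=z+stH,\quad z''=\vartheta_{-(1-s)t}(z).
\]
By (3.2) the symbol of $Q$ is bounded by $C\la tH\ra^2\la w-z'\ra^2$, hence
\[
\|Qu\|_{z',4}\le C\,r^j\la tH\ra^2 .
\]
The points $z'$ and $z''$ move away from $z$ in opposite directions: (3.1) gives $|z'-z''-tH|\le\frac12|tH|$, so $|z'-z''|\ge\frac12|tH|$. Lemma 3.1(c) with $n=4$ now shows that $|(Qu,v)|\le Cr^k\la tH\ra^{-2}$, and (4.3) is proved.

Finally,
\[
\int_{-t_0}^{t_0}\la tH\ra^{-2}dt\le\min\{2t_0,\ 2/|H|\}\le C/r .
\]
As $r\ge1$, (4.3) implies $\int|(gF)^{(k)}|\,dt\le Cr^{k-1}$. The integral (4.2) is therefore bounded by $Cr^{-1}$ and, after $k$ integrations by parts, by $Cr^{k-1}|q(z)|^{-k}$. These two bounds together give (4.1). $\triangle$

\section{Proof of Proposition 2.2}

We first bound the right hand side of (4.1) by $\Omega_N(z)$.

\begin{lem}
If $k=2N+2d+1$, then $r^{-1}\la q(z)/r\ra^{-k}\le C\,\Omega_N(z)$.
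\end{lem}

\noindent{\bf Proof.} Put $\sigma=q(z)/r$ and choose a unit vector $e$ with $\nabla q(z)=(r-1)e$. The points
\[
w=z+se+v,\qquad|s+\sigma|\le1/r,\quad v\perp e,\quad|v|\le1,
\]
form a cylinder of volume $c_d/r$, with $c_d>0$. On this cylinder $|w-z|\le|\sigma|+2$, and $\ell_z(w)=r(\sigma+s)-s$ satisfies $|\ell_z(w)|\le|\sigma|+2$. By (3.2), $\la q(w)\ra\le C\la\sigma\ra^2$ there. So the integrand of $\Omega_N(z)$ is at least $C^{-1}\la\sigma\ra^{-2d-1-2N}$ on the cylinder. $\triangle$

\bigskip
Next we enclose $\chi$ between two functions to which Proposition 4.1 applies. Fix an even Schwartz function $\eta\ge0$ with $\int\eta=1$ whose Fourier transform belongs to $C_0^\infty(]-t_0;t_0[)$. For instance, one can normalize the square of the Fourier transform of a non-zero real even function in $C_0^\infty(]-t_0/2;t_0/2[)$. Define $\alpha>0$ by $\alpha\int_0^\infty s\,\eta(s)\,ds=\frac12$, and set
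\[
f_\pm(\lambda)=\int_\lambda^\infty(1\pm\alpha s)\,\eta(s)\,ds .
\]
The derivatives $f_\pm'$ have the form required in Proposition 4.1. The function $f_+$ is non-decreasing up to $-1/\alpha$ and non-increasing afterwards, with $f_+(-\infty)=f_+(0)=1$ and $f_+(+\infty)=0$. Hence $f_+\ge1$ on $]-\infty;0]$ and $f_+\ge0$ everywhere. Since $f_-(\lambda)=1-f_+(-\lambda)$, we obtain
\[
f_-\le\chi\le f_+,\qquad|f_\pm(\lambda)-\chi(\lambda)|+|f_\pm'(\lambda)|\le C\la\lambda\ra^{-N}. \tag{5.1}
\]

Let $f=f_\pm$. Proposition 4.1 and Lemma 5.1 give
\[
\bigl|(f(P)\phi,\phi)-(f(L_z)\phi,\phi)\bigr|\le C\,\Omega_N(z). \tag{5.2}
\]
Two Gaussian integrals show that
\[
(e^{-itL_z}\phi,\phi)=e^{-itq(z)-t^2|\nabla q(z)|^2/4}=\int W(w-z)\,e^{-it\ell_z(w)}\,dw .
\]
Thus the spectral measure of $L_z$ in the state $\phi$ is the image of $W(w-z)\,dw$ under $\ell_z$, and
\[
(f(L_z)\phi,\phi)=\int W(w-z)\,f(\ell_z(w))\,dw . \tag{5.3}
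\]
If $\lambda$ lies between $\ell_z(w)$ and $q(w)$, then $\la q(w)\ra\le C\la\lambda\ra\la w-z\ra^2$ by (3.2). The mean value theorem and (5.1) therefore give
\[
|f(\ell_z(w))-\chi(q(w))|\le C\la w-z\ra^{2N+2}\la q(w)\ra^{-N}.
\]
We integrate this against $W(w-z)$ and combine it with (5.2) and (5.3):
\[
\Bigl|(f_\pm(P)\phi,\phi)-\int W(w-z)\,\chi(q(w))\,dw\Bigr|\le C\,\Omega_N(z).
\]
Since $f_-(P)\le\chi(P)\le f_+(P)$, this proves (2.8). $\triangle$

\section{End of the proof of Theorem 1.1}

Take $h_0=\min\{1,c/C_0\}$ and $h\in\,]0;h_0]$. Let $q$ be either of the symbols $q_\pm$, and let $P=T_q$. Constants may now depend on the coefficients, on $E$ and on $\e$, but not on $h$. Denote by $B$ and $B'$ the balls of $\R^{2d}$ centred at $0$ with radii $\rho h^{-1/2}$ and $2\rho h^{-1/2}$. By (2.6),
\[
q\ge c/h\ \text{ outside }B,\qquad|q|\le C/h,\qquad\Lip q\le Ch^{-1/2}. \tag{6.1}
\]

\noindent{\bf Proof of (a).} By (6.1), $hP\ge c-CT_{\mathbf 1_B}$. The operator $T_{\mathbf 1_B}\ge0$ has trace $\mu(B)=O(h^{-d})$, so only $O(h^{-d})$ of its eigenvalues exceed $c/(2C)$. Hence
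\[
h(Pu,u)\ge\tfrac c2\|u\|^2\quad\text{on a subspace of codimension }O(h^{-d}). \tag{6.2}
\]
By Lemma 2.1, $\mathcal A_h[v]\ge(E+\frac c2)\|v\|^2$ on a subspace of $H^m$ of the same codimension. The min-max principle shows that the spectrum of $A_h$ below $E+\frac c2$ consists of $O(h^{-d})$ eigenvalues, counted with multiplicity. $\triangle$

\bigskip
\noindent{\bf Proof of (b).} Since $\mathcal R^\e(h)$ is non-decreasing in $\e$, we may assume $\e\le1$. The left hand side of (1.2) is $O(h^{-d})$ and $\mathcal R^\e(h)\ge h$, so we may also assume that $h$ is small in terms of $\e$.

The number $\mathcal N(A_h,E)$ is the largest dimension of a subspace of $H^m$ on which $\mathcal A_h-E$ is negative definite (or non-positive, if $E$ is counted). The number $\tr\chi(P)$ is characterized in the same way, so (2.7) gives
\[
\tr\chi(T_{q_+})\le\mathcal N(A_h,E)\le\tr\chi(T_{q_-}).
\]
It is thus enough to prove (1.2) with $\tr\chi(P)$ in place of $\mathcal N(A_h,E)$.

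\smallskip
{\it Restriction to $B'$.} By (6.2), the range of $\chi(P)$ has an orthonormal basis of $O(h^{-d})$ eigenfunctions $u_j$, with eigenvalues $\lambda_j\le0$. From (2.4) and (6.1) we get
\[
\|(q-\lambda_j)Vu_j\|=\|(qV-VP)u_j\|\le Ch^{-1/2}.
\]
Outside $B'$ we have $q-\lambda_j\ge c/h$, hence $\int_{\R^{2d}\setminus B'}|Vu_j|^2d\mu\le Ch$. Summing over $j$ and using $\sum_j|Vu_j(z)|^2=(\chi(P)\phi_z,\phi_z)$, we find
\[
\tr\chi(P)=\int_{B'}(\chi(P)\phi_z,\phi_z)\,d\mu(z)+O(h^{1-d}).
\]
Now we integrate (2.8) over $B'$. The function $\chi(q)$ vanishes outside $B$, and $\mathbf 1_{B'}*W=1+O(h)$ uniformly on $B$. Therefore
\[
\Bigl|\tr\chi(P)-\int\chi(q)\,d\mu\Bigr|\le Ch^{1-d}+C\int\kappa(w)\la q(w)\ra^{-N}dw, \tag{6.3}
\]
where $\kappa=\mathbf 1_{B'}*\la\cdot\ra^{-2d-1}$ satisfies $\kappa\le C$ and $\int\kappa\,dw\le Ch^{-d}$.

\smallskip
{\it Volumes of shells.} We claim that
\[
\vol\{z:\ |q(z)|\le s\}\le C\,s\,h^{-d}\,\mathcal R^\e(h)\qquad\text{for }1\le s\le h^{-\e/2}. \tag{6.4}
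\]
Indeed, if $|q(z)|\le s$, then $v=\sqrt h\,z$ satisfies $|p(v)|\le(s+C_0)h<2c$. By (2.6) we have $|v|<\rho$, hence $|a_0(v)-E|\le C_1sh$ with $C_1=(1+C_0)(1+\rho^2)^m$. For small $h$ we have $C_1sh\le h^{1-\e}$. The interval $[E-C_1sh;E+C_1sh]$ is then covered by at most $C_1s+1$ intervals $[E'-h;E'+h]$ with $|E'-E|\le h^{1-\e}$. Since $dz=h^{-d}dv$, (6.4) follows.

\smallskip
{\it Conclusion.} Choose an integer $N\ge2/\e$, so that $N\ge2$. The region $|q|>h^{-\e/2}$ contributes at most $h^{N\e/2}\int\kappa\,dw\le Ch^{1-d}$ to the last integral in (6.3). We split the remaining region into the sets $2^j\le\la q\ra<2^{j+1}$. By (6.4) their total contribution is at most
\[
C\sum_{j\ge0}2^{-jN}2^{j}\,h^{-d}\,\mathcal R^\e(h)\le Ch^{-d}\,\mathcal R^\e(h).
\]
Finally, when $|q(z)|>C_0$, the numbers $q(z)$ and $a_0(\sqrt h\,z)-E$ are non-zero and have the same sign. So (6.4) with $s=C_0$ gives
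\[
\Bigl|\int\chi(q)\,d\mu-(2\pi h)^{-d}c_E\Bigr|\le Ch^{-d}\,\mathcal R^\e(h).
\]
Since $h\le\mathcal R^\e(h)$, these estimates and (6.3) prove (1.2). $\triangle$

\section{Appendix}

{\bf Proof of Lemma 2.1.} Subtracting $E$ from the coefficient with $\nu=\bar\nu=0$, we may assume $E=0$. Let $U$ be the unitary dilation $Uu(x)=h^{-d/4}u(x/\sqrt h)$, and put
\[
S_h=(I-h^2\Delta)^{-m/2}U,\qquad b_\nu(\xi)=\xi^\nu(1+|\xi|^2)^{-m/2}\quad(|\nu|\le m).
\]
Then $S_h$ is a bijection of $L^2$ onto $H^m$ with $\|S_hu\|\le\|u\|$, and $b_\nu\in C_b^{1,1}$. For any function $b$ write $b^h=b(\sqrt h\;\cdot)$. Since $(hD)^\nu S_h=Ub_\nu^h(D)$, we have $\mathcal A_h[S_hu]=(Y_hu,u)$ with the bounded self-adjoint operator
\[
Y_h=\sum_{|\nu|,|\bar\nu|\le m}b^h_{\bar\nu}(D)\,a^h_{\nu,\bar\nu}(y)\,b^h_\nu(D).
\]
If $b\in C_b^{1,1}(\R^d)$, then $\Lip\nabla b^h=O(h)$. As $G$ is even, Taylor's formula gives $\sup|b^h*G-b^h|=O(h)$. By (2.3), each of the three factors above thus differs by $O(h)$ in norm from the anti-Wick operator with the same symbol.

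These symbols and their products are uniformly bounded and have Lipschitz constants $O(\sqrt h)$. Applying (2.5) twice to each term, and using $\sum b_{\bar\nu}\,a_{\nu,\bar\nu}\,b_\nu=p$, we obtain
\[
\|Y_h-T_{p^h}\|\le C_0h
\]
for some $C_0\ge1$. Since $T_{q_\pm}=h^{-1}T_{p^h}\pm C_0$, this is (2.7). $\triangle$

\end{document}
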